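\documentclass{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\X}{\times}
\newcommand{\OX}{\otimes}
\newcommand{\QQbarl}{\overline{\mathbf{Q}}_\ell}
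\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dimtot}{dimtot}

\title{Stationary Phase and Characteristic Cycles of Monodromic $\ell$-adic Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou showed in 2024 that a monodromic $\ell$-adic sheaf on a vector space has the same characteristic cycle and singular support as its Fourier transform. We give a direct proof. A change of variable in the Fourier integral yields an inequality between the two cycles, and Fourier inversion turns it into an equality.
\end{abstract}

\section{Introduction}
Let $V$ be a vector space of finite dimension $d$, and $V'$ its dual. Both $T^*V$ and $T^*V'$ are $V\X V'$, so cycles on the two can be compared. Over the complex numbers, a theorem of Brylinski and Malgrange (\cite[7.25]{Bry}) says that the Fourier transform does not change the characteristic cycle of a monodromic holonomic D-module.

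From now on the ground field is algebraically closed of characteristic $p>0$. We write $D(V)$ for the bounded constructible derived category, with finite or rational coefficients (see the Conventions). We write $F$, $CC$ and $SS$ for the Fourier transform, the characteristic cycle and the singular support. An object of $D(V)$ is \underline{monodromic} if its cohomology sheaves restrict to tame local systems on every $\Gm$-orbit. This paper gives a simpler proof of the following result.

\begin{theorem}[Zhou, {\cite[1.2]{Zho}}; Corollary \ref{cor_main}]\label{thm_intro}
Let $\CF\in D(V)$ be monodromic. Then $CC(\CF)=CC(F\CF)$ and $SS(\CF)=SS(F\CF)$.
\end{theorem}

As in \cite{Zho}, from which we borrow the next term, we obtain it one irreducible constituent at a time.

\begin{definition}[F-good]
Call $\CF\in D(V)$ \underline{F-good} when $CC(\CP)=CC(F\CP)$ holds for all irreducible constituents $\CP$ of $\CF$.
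\end{definition}

\begin{theorem}[Zhou, {\cite[1.4]{Zho}}; Theorem \ref{thm_main}]\label{thm_intro'}
Every monodromic sheaf on $V$ is F-good.
\end{theorem}

The idea is easiest to see in the notation of functions. For a test function $g$ on $V'$,
\[
\int_V \CF(x)\,\psi\bigl(t(\langle x,\xi\rangle-g(\xi))\bigr)\,dx\;=\;F\CF(t\xi)\,\psi(-tg(\xi)).
\]
When $\CF$ is monodromic, $F\CF(t\xi)$ may be replaced by $F\CF(\xi)$. Now let $t\to\infty$, that is, take nearby cycles. The stationary points on the right count the intersections of the graph of $dg$ with $CC(F\CF)$. Those on the left count its intersections with $CC(\CF)$. The left side could also receive a contribution from $x=\infty$, but we need not compute it, because for a perverse sheaf it is nonnegative. Thus $CC(\CF)\leq CC(F\CF)$, and equality follows from $F^4\cong\mathrm{id}$.

The only earlier proofs we know are the two in \cite{Zho}. Both first attach a Kummer twist to each irreducible monodromic sheaf. For the trivial twist they combine Brylinski's comparison of the Fourier and Radon transforms with Saito's theorem on the characteristic cycle of a Radon transform, and treat the components $V\X 0$ and $0\X V'$ by an additional argument. The shorter proof, which follows a suggestion of Beilinson, then removes the twist using the external product formula of \cite{SaiExt}. The other uses Kato's results on wild ramification (\cite{Kat}).

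None of these steps occurs here, and a single computation covers all twists and all components. From the theory of characteristic cycles we use the defining Milnor formula, additivity, positivity for perverse sheaves, and pullback along a projection. Beyond standard formalism, we need two further facts. One is base change for nearby cycles at an isolated singular point, which already enters the construction of $CC$. The other is Laumon's formula for the rank of the local Fourier transform in one variable. The proof also applies to vector bundles (Remark \ref{rmk_bundle}).

Several ingredients are known. Proposition \ref{prop_mon} is a form of Verdier's results \cite[3.2, 5.1]{Ver}; we include a proof covering all coefficients. Studying the vanishing cycles of $f$ through $\psi(tf)$ at $t=\infty$ is Laumon's principle of stationary phase (\cite{Lau}). Fu, inspired by Varchenko, used it in higher dimension, and Proposition \ref{prop_st} is a numerical version, for perverse sheaves, of \cite[Lemma 2.1]{Fu}. Splitting off an isolated contribution on a compactification is a familiar device of Deligne (cf.\ \cite{Del}). For a different description of $SS$ and $CC$ by nearby cycles and the Fourier transform, not used here, see \cite{SXY}. What we add is the inequality of Proposition \ref{prop_ineq} and its proof.

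In \S\ref{sec_prelim}, we extract the one consequence of monodromicity that we need. In \S\ref{sec_st}, we express intersection numbers with $CC$ by stationary phase. Theorems \ref{thm_intro} and \ref{thm_intro'} are proved in \S\ref{sec_proof}. The results we quote are stated in the Appendix.

\subsection*{Conventions}
Varieties are over an algebraically closed field $k$ of characteristic $p>0$, and $\ell\neq p$ is a prime. The coefficient field $\Lambda$ is finite over $\mathbf{F}_\ell$ (the finite case), or is finite over $\mathbf{Q}_\ell$ or equal to $\QQbarl$ (the rational case). It comes with a non-trivial character $\psi:\mathbf{Z}/p\to\Lambda^\X$. A $\QQbarl$-sheaf, its constituents and $\psi$ are all defined over some finite extension of $\mathbf{Q}_\ell$, and extending coefficients does not affect monodromicity, $CC$ or $SS$. So in proofs we assume $\Lambda\neq\QQbarl$.

By a sheaf on $X$ we mean an object of $D(X)=D^b_c(X,\Lambda)$. Its irreducible constituents are the simple subquotients of its perverse cohomology sheaves. Functors are derived, Tate twists are omitted, and $\chi$ is the Euler characteristic of a complex of vector spaces. The strict henselisation of $X$ at $x$ is $X_{(x)}$. For a function $f$, we let $\CL(f)$ be the pullback by $f$ of the Artin--Schreier sheaf of $\psi$. With $pr$ and $pr'$ the projections of $V\X V'$,
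\[
F\CF=pr'_!\bigl(pr^*\CF\OX\CL(\langle x,\xi\rangle)\bigr)[d].
\]

Let $t$ be the coordinate on $\mathbf{P}^1$, let $T=\mathbf{P}^1_{(\infty)}$, and let $K$ be an algebraic closure of the function field of $T$. Thus $t\in K^\X$. A subscript $K$ indicates base change from $k$ to $K$. For $\lambda\in K^\X$, we write $\theta_\lambda$ for multiplication by $\lambda$ on $V_K$ or $V'_K$.

\section{Preliminaries on monodromic sheaves and scale invariant sheaves}\label{sec_prelim}
In this section $\Lambda$ is finite or rational.

\begin{definition}[scale invariant sheaves]
We call $\CF\in D(V)$ \underline{scale invariant} if $\theta_\lambda^*\CF_K\cong\CF_K$ for every $\lambda\in K^\X$.
\end{definition}

No compatibility between these isomorphisms is required.

\begin{lemma}\label{lem_inv}
1) If $\CF$ is scale invariant, so is $F\CF$.\\
2) Suppose that $\theta_\lambda^*\CF_K$ and $\CF_K$ have the same irreducible constituents for every $\lambda\in K^\X$. Then the irreducible constituents of $\CF$ are scale invariant.
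\end{lemma}

\begin{proof}
1) The substitution $x\mapsto\lambda^{-1}x$ in the definition of $F$ gives $\theta_\lambda^*F\cong F\theta_{1/\lambda}^*$.

2) As $k$ is algebraically closed, the constituents of $\CF_K$ are the $\CP_K$, for $\CP$ a constituent of $\CF$. The group $K^\X$ permutes their finitely many isomorphism classes. It is divisible, so it fixes each of them.
\end{proof}

\begin{proposition}\label{prop_mon}
The irreducible constituents of a monodromic sheaf $\CF$ are scale invariant.
\end{proposition}

\begin{proof}
Put $\CA=\bigoplus_i\CH^i(\CF)$. We first partition $V$ into finitely many smooth connected $\Gm$-stable subvarieties $S$ on which $\CA$ is a local system. By noetherian induction, it is enough to find one such $S$ open in a given non-empty closed $\Gm$-stable subvariety $Z$. Take a non-empty smooth connected open $U\subseteq Z$ on which $\CA$ is a local system, and let $j:U\hookrightarrow S:=\Gm\cdot U$. Let $s\in S$ be a closed point, $\zeta$ the generic point of its orbit, and $\eta$ the generic point of $S$. The cospecialisation maps $\CA_s\to\CA_{\bar\zeta}\to\CA_{\bar\eta}$ are bijective, the first by monodromicity and the second because $\zeta\in U$. In particular the inertia group at $s$ acts trivially on $\CA_{\bar\eta}$. Since $S$ is smooth, it follows that $\CA|_S\to\CH^0j_*(\CA|_U)$ is an isomorphism onto a local system.

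Each constituent of $\CF$ is a constituent of the extension by zero of some $\CA|_S$. By Lemma \ref{lem_inv}.2, it remains to show that $\theta_\lambda^*(\CA|_S)_K\cong(\CA|_S)_K$.

Consider a local system $\CM$ of finite modules on $S$ which is tame on orbits. Let $n$ be the order of the automorphism group of a stalk, and define $a,q:\Gm\X S\to S$ by $a(\mu,s)=\mu^ns$ and $q(\mu,s)=s$. Connected tame covers of $\Gm$ are Kummer covers, so $a^*\CM$ is constant on each closed fibre of $q$. The finite \'etale cover $\mathrm{Isom}(q^*\CM,a^*\CM)$ of $\Gm\X S$ is therefore split on these fibres. Let $I$ be its connected component containing the identity section over $\{1\}\X S$. The generic fibre of $I\to S$ is connected and has a rational point, so it is geometrically connected. Hence a general closed fibre is connected, and it is also a split cover of $\Gm$. So $I$ has degree one over $\Gm\X S$, and $a^*\CM\cong q^*\CM$. Restricting to $\mu=\lambda^{1/n}$ gives $\theta_\lambda^*\CM_K\cong\CM_K$.

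For $\Lambda$ finite, take $\CM=\CA|_S$. For $\Lambda$ rational, take for $\CM$ the reductions modulo $\ell^r$ of a lattice in $\CA|_S$. As $r$ varies, the isomorphisms $\theta_\lambda^*\CM_K\cong\CM_K$ form an inverse system of non-empty finite sets, whose limit is non-empty.
\end{proof}

\section{Stationary phase at an isolated point}\label{sec_st}
In this section $\Lambda$ is finite. For a variety $X$, let $\Psi:D(X_K)\to D(X)$ be the nearby cycles functor of $X\X T\to T$, taken without Galois action. Its stalk at a closed point $x$ is
\[
(\Psi\CN)_x=R\Gamma\bigl((X\X T)_{(x,\infty)}\X_T\Spec K,\;\CN\bigr).
\]
For a sheaf $\CG$ and a function $f$ on $X$, put
\[
\St_f(\CG):=\Psi\bigl(\CG_K\OX\CL(tf)\bigr)\in D(X).
\]

\begin{proposition}\label{prop_st}
Let $X$ be smooth, $\CG$ a perverse sheaf on $X$, and $f$ a function such that the graph of $df$ meets $SS(\CG)$ in a finite set. Then $\St_f(\CG)$ has finite support, it is concentrated in degree $0$, and for every closed point $x$,
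\[
\dim\St_f(\CG)_x=(CC(\CG),df)_x .
\]
\end{proposition}

The right side is the local intersection number of $CC(\CG)$ with the graph of $df$ at the point above $x$.

\begin{proof}
Adding a constant to $f$ does not change $\CL(tf)$ on $X_K$, so assume $f(x)=0$. Let $\CM$ be the direct image of $\CG$ under $X_{(x)}\to\AAA^1_{(0)}$. Its closed stalk $\CM_0$ is $\CG_x$, and its geometric generic stalk $\CM_{\bar\eta}$ is the cohomology of the Milnor fibre. So the cone of $\CM_0\to\CM_{\bar\eta}$ is the complex of vanishing cycles $\phi_f(\CG)_x$.

Let $A=(\AAA^1\X T)_{(0,\infty)}$, and let $u$ be the coordinate on $\AAA^1$. By base change (Theorem \ref{thm_psi}.2), the direct image of $\CG$ under $(X\X T)_{(x,\infty)}\to A$ is the pullback of $\CM$. The projection formula for the local system $\CL(tu)$ gives
\[
\St_f(\CG)_x\cong R\Gamma\bigl(A\X_T\Spec K,\;\CM\OX\CL(tu)\bigr).
\]
Decompose $\CM$ along the closed and the open point of $\AAA^1_{(0)}$. The closed point contributes $\chi(\CM_0)$ to the Euler characteristic. The open point contributes $-\dimtot\CM_{\bar\eta}$, by Laumon's formula (Theorem \ref{thm_psi}.3). With the Milnor formula, we obtain
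\[
\chi(\St_f(\CG)_x)=-\dimtot\phi_f(\CG)_x=(CC(\CG),df)_x .
\]

This number is zero for all but finitely many $x$. But $\St_f(\CG)$ is perverse (Theorem \ref{thm_psi}.1), so its Euler characteristic is non-zero at a general point of each component of its support. The support is therefore finite, and a perverse sheaf with finite support lies in degree $0$.
\end{proof}

A standard dimension count provides enough test functions, in every characteristic.

\begin{lemma}\label{lem_test}
Let $X\subseteq\AAA^N$ be a smooth variety of pure dimension $n$, let $\Sigma\subseteq T^*X$ be closed of dimension at most $n$, and let $(x_0,\omega)\in T^*X$ be a closed point. There is a function $g$ on $X$ such that $dg(x_0)=\omega$ and the graph of $dg$ meets $\Sigma$ in a finite set.
\end{lemma}

\begin{proof}
Let $P$ be the affine space of polynomials $g$ of degree at most $3$ with $dg(x_0)=\omega$. For $x\neq x_0$, the affine map $P\to T^*_xX$, $g\mapsto dg(x)$, is surjective. Indeed, we may add $l_0^2l_1$ to $g$, where $l_0,l_1$ have degree at most $1$ and $l_0(x_0)=0$, $l_0(x)=1$, $l_1(x)=0$; this adds $dl_1$ to $dg(x)$. Hence the pairs $(g,x)$ with $x\neq x_0$ and $dg(x)\in\Sigma$ form a variety of dimension at most $\dim\Sigma+\dim P-n\leq\dim P$. Its fibre over a general $g\in P$ is finite.
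\end{proof}

\section{Proof of the main theorem}\label{sec_proof}

\begin{theorem}\label{thm_main}
For $\Lambda$ finite or rational, every monodromic sheaf on $V$ is F-good.
\end{theorem}

The theorem rests on the following inequality, in which cycles are compared coefficient by coefficient.

\begin{proposition}\label{prop_ineq}
Let $\Lambda$ be finite, and let $\CF\in D(V)$ be perverse and scale invariant. Then $CC(\CF)\leq CC(F\CF)$.
\end{proposition}

\begin{proof}
Let $C$ be an irreducible component of $\Sigma:=SS(\CF)\cup SS(F\CF)\subseteq V\X V'$. Let $m$ and $m'$ be its coefficients in $CC(\CF)$ and $CC(F\CF)$. Pick a closed point $z=(x_0,\xi_0)$ of $C$ lying on no other component. By Lemma \ref{lem_test}, there is a function $g$ on $V'$ such that $\Gamma:=\{x=dg(\xi)\}$ contains $z$ and meets $\Sigma$ in a finite set. Let $e>0$ be the intersection multiplicity of $C$ and $\Gamma$ at $z$.

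The sheaf $F\CF$ is perverse, and its singular support and characteristic cycle are unchanged by $x\mapsto-x$, being conic in $T^*V'$. So Proposition \ref{prop_st} shows that $\St_{-g}(F\CF)$ lies in degree $0$, with
\begin{equation}\label{eq_right}
\dim\St_{-g}(F\CF)_{\xi_0}=m'e .
\end{equation}

On $V\X V'$, consider the perverse sheaf and the function
\[
\CG=pr^*\CF[d],\qquad h(x,\xi)=\langle x,\xi\rangle-g(\xi).
\]
Write a covector at $(x,\xi)$ as $(\alpha,y)\in V'\X V$. Then $SS(\CG)$ and $CC(\CG)$ are the products of $SS(\CF)$ and $CC(\CF)$, in the variables $(x,\alpha)$, with the zero section $\{y=0\}$ of $T^*V'$. The graph of $dh$ has equations
\[
\alpha=\xi,\qquad y=x-dg(\xi).
\]
The first equation eliminates the free variable $\xi$ and leaves a copy of $SS(\CF)$, respectively $CC(\CF)$. On this copy the second is the equation of $\Gamma$. So Proposition \ref{prop_st} applies again: $\St_h(\CG)$ has finite support, lies in degree $0$, and
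\begin{equation}\label{eq_left}
\dim\St_h(\CG)_z=me .
\end{equation}

It now suffices to show that $\St_h(\CG)_z$ is a direct summand of $\St_{-g}(F\CF)_{\xi_0}$. Put $\CN=\CG_K\OX\CL(th)$. The substitution $x\mapsto t^{-1}x$, the projection formula and scale invariance give
\[
pr'_!\CN\;\cong\;F(\theta_{1/t}^*\CF_K)\OX\CL(-tg)\;\cong\;(F\CF)_K\OX\CL(-tg).
\]
Choose any compactification $\overline V$ of $V$, and let $j:V\X V'\hookrightarrow\overline V\X V'$ be the inclusion. Since $\Psi$ commutes with proper direct images,
\[
\St_{-g}(F\CF)_{\xi_0}\cong R\Gamma\bigl(\overline V\X\{\xi_0\},\,\Psi(j_!\CN)\bigr).
\]
On the open set $V\X V'$, the sheaf $\Psi(j_!\CN)$ is $\St_h(\CG)$. It thus vanishes on a punctured neighbourhood of $z$, and its stalk $\St_h(\CG)_z$ splits off from the right side. By \eqref{eq_right} and \eqref{eq_left}, $m\leq m'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
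By Proposition \ref{prop_mon}, it is enough to prove $CC(\CP)=CC(F\CP)$ for $\CP$ perverse and scale invariant.

Let $\Lambda$ be finite. All the $F^i\CP$ are perverse and scale invariant (Lemma \ref{lem_inv}.1), and $F^4\CP\cong\CP$. Proposition \ref{prop_ineq} gives
\[
CC(\CP)\leq CC(F\CP)\leq CC(F^2\CP)\leq CC(F^3\CP)\leq CC(F^4\CP)=CC(\CP),
\]
so equality holds throughout.

Let $\Lambda$ be rational. Choose a torsion free perverse integral model $\CP_0$ of $\CP$, with reduction $\overline\CP$ (see \S\ref{sec_cc}). The perverse sheaves $\theta_\lambda^*\overline\CP_K$ and $\overline\CP_K$ are reductions of two models of $\CP_K$. So they have the same class in the Grothendieck group, and hence the same constituents. By Lemma \ref{lem_inv}.2, the finite case applies to each constituent of $\overline\CP$. Here we use the reduction of $\psi$, which is non-trivial because $\ell\neq p$. Since $F\CP_0$ is a model of $F\CP$ with reduction $F\overline\CP$, we get
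\[
CC(\CP)=CC(\overline\CP)=CC(F\overline\CP)=CC(F\CP).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor_main}
Let $\CF\in D(V)$ be monodromic. Then $CC(\CF)=CC(F\CF)$ and $SS(\CF)=SS(F\CF)$.
\end{corollary}

\begin{proof}
As $F$ is a perverse t-exact equivalence, it matches the Jordan--H\"older factors of ${}^p\CH^i(\CF)$ with those of ${}^p\CH^i(F\CF)$. The first equality now follows from Theorem \ref{thm_main} by additivity. So does the second, because the singular support of a sheaf is the union of the supports of the characteristic cycles of its constituents (\S\ref{sec_cc}).
\end{proof}

\begin{remark}\label{rmk_bundle}
Theorem \ref{thm_main} and Corollary \ref{cor_main} hold, with the same proof, for a vector bundle $V$ over a smooth variety $B$. In a local trivialisation, one identifies $(b,x;\beta,\xi)\in T^*V$ with $(b,\xi;-\beta,x)\in T^*V'$. The assertions are local on $B$, so take $B$ affine and connected and $V$ trivial. Nothing changes in \S\ref{sec_prelim}. In Proposition \ref{prop_ineq}, Lemma \ref{lem_test} supplies a function $g(b,\xi)$, and one works on $V\X_BV'$ and compactifies fibrewise. Now $dh=(-\partial_bg,\ \xi,\ x-\partial_\xi g)$, so eliminating $\xi$ again gives the intersection of $CC(\CF)$ with the graph of $dg$.
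\end{remark}

\section{Appendix: review of characteristic cycles, nearby cycles and the Fourier transform}

\subsection{Characteristic cycles}\label{sec_cc}
Let $X$ be smooth of pure dimension $n$. For a representation of the Galois group of a strictly henselian trait, $\dimtot$ is the dimension plus the Swan conductor. It is extended to complexes by alternating sums.

\begin{theorem}[Beilinson, Saito]
Let $\Lambda$ be finite and $\CG\in D(X)$.\\
1) $SS(\CG)\subseteq T^*X$ is closed, conic and of pure dimension $n$. It is the union of the singular supports of the constituents of $\CG$. A function $f$ is universally locally acyclic relative to $\CG$ on the open set where $df\notin SS(\CG)$ (\cite[1.3, 1.4]{Bei}, \cite[\S4]{Sai}).\\
2) $CC(\CG)$ is an integral combination of the components of $SS(\CG)$, additive in distinguished triangles. It satisfies the Milnor formula
\[
-\dimtot\phi_f(\CG)_x=(CC(\CG),df)_x
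\]
whenever $df$ avoids $SS(\CG)$ on a punctured neighbourhood of $x$ (\cite[5.9, 5.13, 5.18]{Sai}).\\
3) If $\CG$ is perverse, then $CC(\CG)$ is effective with support $SS(\CG)$ (\cite[5.14]{Sai}).\\
4) For the projection $q:X\X\AAA^d\to X$, the cycle $CC(q^*\CG[d])$ is the product of $CC(\CG)$ with the zero section of $T^*\AAA^d$, and likewise for $SS$ (\cite[5.17]{Sai}, \cite[1.4]{Bei}).
\end{theorem}

Now let $\Lambda$ be finite over $\mathbf{Q}_\ell$. An integral model of $\CG$ is a sheaf $\CG_0$ over the ring of integers of $\Lambda$ with $\CG_0\OX\Lambda\cong\CG$. Its reduction $\overline\CG$ is its derived tensor product with the residue field. Over any algebraically closed ground field of characteristic $p$, the class of $\overline\CG$ in the Grothendieck group depends only on $\CG$, and does so additively. By definition, $CC(\CG)=CC(\overline\CG)$ (\cite[\S5]{UYZ}).

A perverse $\CG$ has a torsion free perverse model. For such a model, $\overline\CG$ is perverse and $SS(\CG)=SS(\CG_0/\ell)$, by \cite[1.5 (ii), (v)]{Bar}. The perverse sheaf $\CG_0/\ell$ is a successive extension of copies of $\overline\CG$, so $SS(\CG)=SS(\overline\CG)$. Thus 3) holds for rational coefficients too. So does the description of $SS$ by constituents in 1), by \cite[1.5 (viii)]{Bar}.

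\subsection{Nearby cycles and the Fourier transform}
We keep the notation $\Psi$, $u$ and $A=(\AAA^1\X T)_{(0,\infty)}$ of \S\ref{sec_st}.

\begin{theorem}\label{thm_psi}
Let $\Lambda$ be finite.\\
1) $\Psi$ preserves constructibility and perversity. It commutes with restriction to open subsets and with proper direct images (\cite[3.2]{Del}, \cite[4.5]{Ill94}, \cite[XIII 2.1.7]{SGA7}).\\
2) Let $f:X\to\AAA^1$ be universally locally acyclic relative to $\CG\in D(X)$ outside a finite set, and let $x$ be a closed point with $f(x)=0$. Then the direct image of $\CG$ under $X_{(x)}\to\AAA^1_{(0)}$ is bounded and constructible. Its pullback to $A$ is the direct image of $\CG$ under $(X\X T)_{(x,\infty)}\to A$ (\cite[6.1]{Org}, \cite[2.8]{Sai}, applied to the base change $\AAA^1\X T\to\AAA^1$; see also \cite[1.7]{Ill17}).\\
3) Let $W$ be a local system in degree $0$ on the generic point of $\AAA^1_{(0)}$, and $W_!$ its extension by zero. Then $R\Gamma(A\X_T\Spec K,\,W_!\OX\CL(tu))$ lies in degree $1$ and has dimension $\dimtot W$ (\cite[2.4.2.2, 2.4.3]{Lau}; for finite coefficients see \cite[Appendix B]{AS}).
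\end{theorem}

\begin{theorem}[{\cite[1.2.2.1, 1.3.2.3]{Lau}, \cite[\S2]{KL}}]
Let $\Lambda$ be finite or rational, and $V$ a vector space or a vector bundle. Then $F:D(V)\to D(V')$ is a perverse t-exact equivalence, and $F^2$ is isomorphic to the pullback by $x\mapsto-x$.
\end{theorem}

\end{document}
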